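\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\uth}{\mathrm{U}^{\text{\th}}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}

\title{Dp-minimality and rank one in ordered asymptotic classes}
\author{Claude}
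\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia proved that infinite ultraproducts of o-asymptotic classes are inp-minimal and superrosy of $\uth$-rank $1$. We show that they are dp-minimal and distal, so they never have the independence property, and that this already holds for weak o-asymptotic classes. A weak o-asymptotic class is o-asymptotic exactly when its infinite ultraproducts have $\uth$-rank $1$. We construct one whose infinite ultraproducts are not even superrosy, which disproves Garc\'ia's conjecture that the two notions coincide.
\end{abstract}

\maketitle

\section{Introduction}

The 1-dimensional asymptotic classes of Macpherson and Steinhorn \cite{MS} are modelled on the estimates of \cite{CDM} for finite fields. In such a class, a definable set in one variable has bounded size or occupies one of finitely many proportions of the structure, up to a square root error. Garc\'ia \cite{Ga} adapted this to finite linearly ordered structures by first cutting the structure into boundedly many intervals. In a \emph{weak o-asymptotic class} the estimate holds on each of these intervals, and in an \emph{o-asymptotic class} it holds on all their subintervals as well (Definition \ref{def-main}). His main theorem is the following.

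\begin{fact}[{\cite[Section 3]{Ga}}]\label{garcia}
Infinite ultraproducts of members of an o-asymptotic class are superrosy of $\uth$-rank $1$ and inp-minimal.
\end{fact}

Two problems are left open in \cite{Ga}. Garc\'ia expected some of these ultraproducts to have the independence property, although he showed that the random graph is not a reduct of any of them \cite[Section 5.1]{Ga}. He also conjectured that every weak o-asymptotic class is o-asymptotic \cite[Remark 2.3]{Ga}. We settle both problems in the negative, and decide for each half of Fact \ref{garcia} whether it survives under the weak hypothesis. The second half does, with a stronger conclusion.

\begin{mainthm}\label{thmA}
Every infinite ultraproduct of members of a weak o-asymptotic class is dp-minimal and distal. In particular, it has NIP.
\end{mainthm}

The proof uses only one consequence of the hypothesis: in the ultraproducts, every infinite definable set contains two points at finite distance from each other. So Theorem \ref{thmA} needs no definability condition and holds for any sublinear error term. The first half of Fact \ref{garcia}, on the other hand, is exactly what separates the two notions.

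\begin{mainthm}\label{thmB}
For a weak o-asymptotic class $\C$, the following are equivalent:
\begin{enumerate}
\item $\C$ is o-asymptotic.
\item Every infinite ultraproduct of members of $\C$ is superrosy of $\uth$-rank $1$.
\item Definable closure has the exchange property in every model of $\Th(\C)$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thmC}
There is a weak o-asymptotic class of linear orders with one unary predicate that is not o-asymptotic. With countably many unary predicates, there is a weak o-asymptotic class none of whose infinite ultraproducts is superrosy. In both classes the error terms are bounded.
\end{mainthm}

We prove Theorem \ref{thmA} by bounding the number of germs of a definable family at a cut. Germs were used in the opposite direction by Simon \cite[Section 2]{Si11}, who showed that in a dp-minimal ordered structure a definable family has finitely many germs at $+\infty$. For ordered groups he deduced periodicity from this \cite[Section 3]{Si11}, and Lemma \ref{trivial} adapts that deduction to a setting without a group. The idea of defining a set with long gaps from a complicated one appears, for expansions of $(\N,+)$, in the work of Michaux and Villemaire \cite{MV}.

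Section \ref{sec-def} contains the definitions and their first consequences. In Section \ref{sec-dp} we prove Theorem \ref{thmA} and describe the definable sets in one variable in an o-asymptotic class. Theorem \ref{thmB} is proved in Section \ref{sec-rank}, and the classes of Theorem \ref{thmC} are built in Section \ref{sec-ex}.

\subsection{Dp-minimal and distal theories}

\begin{definition}\label{def-dp}
A complete theory is \emph{dp-minimal} if there are no formulas $\varphi(x,\ov y),\psi(x,\ov z)$ with $|x|=1$, tuples $\ov a_i,\ov b_j$ and elements $c_{ij}$ ($i,j<\omega$) in a model such that $\varphi(c_{ij},\ov a_{i'})$ holds exactly when $i=i'$, and $\psi(c_{ij},\ov b_{j'})$ holds exactly when $j=j'$.
\end{definition}

\begin{fact}\label{fact-dp}
A theory is dp-minimal if and only if it is inp-minimal and has NIP (see \cite{DGL} and \cite[Lemma 1.4]{Si11}). A dp-minimal theory of linearly ordered structures is distal (\cite{Si13}; see also \cite[Chapter 9]{Si15}).
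\end{fact}

\subsection{\th-Forking and exchange}\label{sub-thorn}

We refer to \cite{On} for \th-forking and its foundation rank $\uth$. In a superrosy theory there is no infinite chain of \th-forking extensions. In a linearly ordered structure, algebraic and definable closure agree, and we need only the following immediate consequence of the definitions. If $f$ is an $A$-definable function and $b=f(a)\notin\dcl(A)$, then $f(x)=b$ strongly divides over $A$, so $\tp(a/Ab)$ \th-forks over $A$. In a theory of $\uth$-rank $1$ this type then has rank $0$, so $a\in\dcl(Ab)$. Thus $\uth$-rank $1$ implies the exchange property.

\subsection{A fact about words}

A \emph{word} is a finite linear order with finitely many unary predicates. We write $U+V$ for the ordered sum, $U^s$ for the sum of $s$ copies of $U$, and $\equiv_q$ for agreement on formulas of quantifier rank at most $q$. The following is proved by Ehrenfeucht--Fra\"iss\'e games; see \cite[Chapters 3 and 7]{Li}.

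\begin{fact}\label{EF}
Fix $q$ and a finite language. Words with a given number of distinguished points fall into finitely many $\equiv_q$-classes, each described by a formula of quantifier rank at most $q$. The class of $(U,\ov a)+(V,\ov b)$ depends only on the classes of $(U,\ov a)$ and $(V,\ov b)$. Moreover, $U^s\equiv_q U^t$ whenever $s,t\geq 2^q$.
\end{fact}

\section{o-asymptotic classes and gaps in definable sets}\label{sec-def}

Throughout, $\C$ is a class of finite linearly ordered $L$-structures and $\Th(\C)$ is their common theory. In a model $M$ of $\Th(\C)$, every non-empty definable subset of $M$ has a least and a greatest element, and every non-empty definable subset of $M^n$ has a lexicographically least element. Intervals are closed. For $n\in\Z$ we write $a+n$ for the $n$-th successor of $a$, when it exists, and $|a-b|$ for the distance between $a$ and $b$.

A set $X$ has \emph{proportion $\mu$ on an interval $I$, with constant $C$}, if
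\[
\mu=0\ \text{ and }\ |X\cap I|\leq C,\qquad\text{or}\qquad \mu>0\ \text{ and }\ \bigl||X\cap I|-\mu|I|\bigr|\leq C|I|^{1/2}.
\]
The proportion is \emph{uniform} if the same holds on every subinterval of $I$.

\begin{definition}[{\cite[Definitions 2.1 and 2.2]{Ga}}]\label{def-main}
The class $\C$ is \emph{weak o-asymptotic} if each formula $\varphi(x,\ov y)$ admits $C>0$, $k\geq1$ and a finite set $E\subseteq[0,1]^k$ with the following properties:
\begin{enumerate}
\item For all $M\in\C$ and $\ov b$ from $M$, there are $\ov\mu\in E$ and $\min M=c_0\leq\dots\leq c_k=\max M$ such that $\varphi(M,\ov b)$ has proportion $\mu_i$ on $[c_{i-1},c_i]$, with constant $C$, for each $i$. We call $(\ov c,\ov\mu)$ a \emph{decomposition} of $\varphi(M,\ov b)$.
\item There are formulas $\varphi_{\ov\mu}(\ov y,\ov z)$, for $\ov\mu\in E$, such that for all $M\in\C$ and $\ov b$ from $M$ some pair $(\ov c,\ov\mu)$ satisfies $M\models\varphi_{\ov\mu}(\ov b,\ov c)$, and every such pair is a decomposition of $\varphi(M,\ov b)$.
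\end{enumerate}
The class is \emph{o-asymptotic} if the same holds with uniform proportions.
\end{definition}

As in the examples of \cite{Ga}, we allow repetitions among the $c_i$. The existence of a pair in (2) is implicit there; see \cite[Remark 2.5]{Ga}. For uniform proportions, condition (2) turns out to be redundant.

\begin{lemma}\label{automatic}
If condition (1) holds with uniform proportions for every formula, then $\C$ is o-asymptotic.
\end{lemma}

\begin{proof}
Fix $\varphi,C,k,E$ and let $X=\varphi(M,\ov b)$. Choose $\ell$ so that distinct proportions occurring in $E$ differ by more than $2C\ell^{-1/2}$. Say that an interval \emph{passes} for $0$ if it contains at most $C$ points of $X$, and that it passes for $\mu>0$ if $X$ has proportion $\mu$, with constant $C$, on each of its subintervals with $\ell$ elements. Let $\varphi_{\ov\mu}(\ov b,\ov c)$ say that $\min M=c_0\leq\dots\leq c_k=\max M$ and each $[c_{i-1},c_i]$ passes for $\mu_i$. This is first-order, and every uniform decomposition satisfies it.

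Conversely, let $I$ be a subinterval of an interval that passes for $\mu_i>0$. A uniform decomposition of $X$ cuts $I$ into at most $k$ disjoint parts. By the choice of $\ell$, the proportion on each part with at least $\ell$ elements is $\mu_i$. Hence $\bigl||X\cap I|-\mu_i|I|\bigr|\leq (kC+k\ell)|I|^{1/2}$.
\end{proof}

\begin{definition}
A \emph{gap} of $X\subseteq M$ is a maximal interval disjoint from $X$.
\begin{enumerate}
\item $\C$ has \emph{few gaps} if for each $\varphi(x,\ov y)$ there is $D$ such that every set $\varphi(M,\ov b)$, with $M\in\C$, has at most $D$ gaps with $D$ or more elements.
\item $\C$ is \emph{crowded} if for each $\varphi(x,\ov y)$ there is $D$ such that every set $\varphi(M,\ov b)$, with $M\in\C$, that has at least $D$ elements contains two distinct points at distance less than $D$.
\end{enumerate}
\end{definition}

Both properties transfer, with the same constants, to all models of $\Th(\C)$.

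\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item Weak o-asymptotic classes are crowded.
\item O-asymptotic classes have few gaps.
\item If $\dcl$ has the exchange property in all models of $\Th(\C)$, then $\C$ has few gaps.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\epsilon>0$ be a lower bound for the positive proportions occurring in $E$. Suppose that distinct points of $X=\varphi(M,\ov b)$ are at distance at least $2/\epsilon$. If an interval $I$ of a decomposition has positive proportion, then
\[\epsilon|I|-C|I|^{1/2}\leq|X\cap I|\leq \epsilon|I|/2+1,\]
which bounds $|I|$. Each of the other intervals contains at most $C$ points of $X$. So $|X|$ is bounded in terms of $\varphi$.

(2) With $\epsilon$ as above, a gap inside an interval of positive uniform proportion has at most $(C/\epsilon)^2$ elements. Every other gap contains some $c_i$ or lies in an interval of proportion $0$, and there are boundedly many of these.

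(3) Otherwise, by compactness, in a sufficiently saturated model some set $\varphi(M,\ov b)$ has an infinite gap whose first element $g$ is not in $\dcl(\ov b)$. Take $a\notin\dcl(\ov b g)$ in this gap. Since $g\in\dcl(\ov b a)$, exchange fails.
\end{proof}

The proof of (1) does not use Definition \ref{def-main}(2), and works for any error term $o(|I|)$.

\section{Ultraproducts in weak o-asymptotic classes}\label{sec-dp}

\subsection{Germs of definable sets}

In this subsection and the next, $\C$ is crowded and $M$ is an infinite $\aleph_1$-saturated model of $\Th(\C)$. Within a proof, \emph{uniformly definable} means defined, with parameters, by a formula that depends only on the formulas in the statement being proved. Applying crowdedness to a set of left end points gives:
\begin{itemize}
\item[$(\dagger)$] For a uniformly definable family of pairwise disjoint intervals there is $D$, independent of the parameters, such that if all members of the family have at least $D$ elements, then it has fewer than $D$ members.
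\end{itemize}

\begin{definition}
A \emph{cut} is a non-empty initial segment $\Lambda$ of $M$ with no greatest element. Two sets have the same \emph{germ} at $\Lambda$ if they agree on a non-empty final segment of $\Lambda$. An interval \emph{separates} $X_1,\dots,X_m$ if their traces on it are pairwise distinct. If $[c,\max M]$ is infinite, $c^+$ denotes the cut in which $c+\N$ is cofinal.
\end{definition}

Thus $X_1,\dots,X_m$ have distinct germs at $\Lambda$ if and only if every non-empty final segment of $\Lambda$ contains an interval that separates them. We first show that only cuts of the form $c^+$ matter. Part (1) below is the usual construction of a recurrent point in topological dynamics.

\begin{lemma}\label{recurrence}\leavevmode
\begin{enumerate}
\item Every infinite definable set $U\subseteq M$ has infinite intersection with some $c+\N$.
\item If definable sets $X_1,\dots,X_m$ have distinct germs at some cut, then they have distinct germs at some cut $c^+$.
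\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply crowdedness to the sets $U\cap[u,v]$. Among any $D$ consecutive elements of $U$, two are at distance less than $D$. Hence $\{x\in U:x+\ell\in U\}$ is infinite for some $\ell\geq1$. Iterating, we get integers $\ell_n\geq1$ and infinite definable sets $U_0=U$ and $U_{n+1}=\{x\in U_n:x+\ell_n\in U_n\}$. By saturation there is $c\in\bigcap_nU_n$, and then $c+\ell_0+\dots+\ell_n\in U$ for all $n$.

(2) We may assume $m\geq2$. Every separating interval contains a minimal one, so there are infinitely many minimal separating intervals. Each is determined by either of its end points. If $[u,v]$ is one of them, then some $X_i\triangle X_j$ meets $[u,v]$ only in $v$. So for $x\in[u,v]$, the point $v$ is the least element $\geq x$ of one of the sets $X_i\triangle X_j$. Therefore each $x$ lies in at most $\binom m2$ minimal separating intervals.

By (1), infinitely many of these intervals start in some $c+\N$. Those that leave $c+\N$ contain a tail of it, so there are at most $\binom m2$ of them. The others show that the germs at $c^+$ are distinct.
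\end{proof}

We bound the number of germs in three steps: for finite families, for families with one varying parameter, and in general. The point of the first step is that the bound does not depend on the size of the family.

\begin{lemma}\label{finite}
For all formulas $\varphi(x,\ov y,\ov z)$ and $\theta(\ov y,\ov z)$ there is $N$ such that, whenever $\theta(M,\ov e)$ is finite, the sets $X_{\ov b}=\varphi(M,\ov b,\ov e)$ with $\ov b\in\theta(M,\ov e)$ have at most $N$ germs at each cut.
\end{lemma}

\begin{proof}
Suppose that they have exactly $m\geq2$ germs at $\Lambda$. As the family is finite, there is an interval $J$ on which two of its members agree if and only if they have the same germ at $\Lambda$. For each trace on $J$, take the lexicographically least $\ov b\in\theta(M,\ov e)$ that gives it. These tuples form a uniformly definable set $Y$ of size $m$, and the sets $X_{\ov b}$, $\ov b\in Y$, have distinct germs at $\Lambda$. An interval that separates them has at least $\log_2m$ elements.

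For $u\in\Lambda$, let $v(u)\in\Lambda$ be least such that $[u,v(u)]$ separates these $m$ sets. By minimality, there are $\ov b,\ov b'\in Y$ such that $S=X_{\ov b}\triangle X_{\ov b'}$ meets $[u,v(u)]$ only in $v(u)$. One pair $\ov b,\ov b'$ works for a cofinal set of $u\in\Lambda$; fix it. For $w\in S$, let $I_w$ be the longest interval that ends at $w$ and contains no other point of $S$.

Those $I_w$ that separate the $m$ sets form a uniformly definable family of disjoint intervals. It is infinite, since it contains $I_{v(u)}$ for cofinally many $u$. By $(\dagger)$, $\log_2m<D$ for a constant $D$ that depends only on $\varphi$ and $\theta$.
\end{proof}

\begin{lemma}\label{oneparam}
For every formula $\varphi(x,y,\ov z)$ with $|y|=1$ there is $N$ such that, for each $\ov e$, the sets $X_b=\varphi(M,b,\ov e)$ with $b\in M$ have at most $N$ germs at each cut.
\end{lemma}

\begin{proof}
Suppose that $X_{b_1},\dots,X_{b_m}$ have distinct germs at some cut. By Lemma \ref{recurrence} we may take this cut to be $c^+$. Put $Z=c+\N$. For $d\geq c$, define
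\[
\rho(y,d)=\min\{y':X_{y'}\cap[c,d]=X_y\cap[c,d]\},\qquad R_d=\{\rho(y,d):y\in M\}.
\]
Both $\rho(y,d)$ and $R_d$ are non-decreasing in $d$, and $R_d$ is finite for $d\in Z$. Let $h(y)$ be the least $d\geq c$ with $y\in R_d$, if there is one. Then $h$ is a uniformly definable partial function with finite fibres over $Z$. For $r\in R_d$, let $G_{r,d}$ be the longest interval that starts at $r$ and contains no other point of $R_d$.

By Lemma \ref{finite} there is $N_0$, depending only on $\varphi$, such that for every $d\in Z$ each of the three families
\begin{equation}\label{three}
\bigl(X_r\bigr)_{r\in R_d},\qquad \bigl(\{y:\rho(y,d)=r\}\bigr)_{r\in R_d},\qquad \bigl(h(G_{r,d})\bigr)_{r\in R_d}
\end{equation}
has at most $N_0$ germs at each cut.

Suppose first that the sequence $(\rho(b_i,d))_{d\in Z}$ is eventually constant, with value $r$. Then $X_r$ agrees with $X_{b_i}$ on $Z$, and $r\in R_d$ for all large $d\in Z$. By the bound for the first family in \eqref{three}, this happens for at most $N_0$ indices $i$. For every other index $i$, the sequence is cofinal in a cut $\Lambda_i$.

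\medskip
\noindent\emph{Claim 1:} Each cut equals $\Lambda_i$ for at most $N_0$ indices $i$.

\smallskip
\noindent\emph{Proof of Claim 1:} Take $d\in Z$ such that $[c,d]$ separates $X_{b_1},\dots,X_{b_m}$. The sets $\{y:\rho(y,d)=\rho(b_i,d)\}$ are pairwise disjoint. The $i$-th one contains $\rho(b_i,d')$ for all $d'\geq d$, so it meets $\Lambda_i$ cofinally. Disjoint sets that meet a cut cofinally have distinct germs there, so the bound for the second family in \eqref{three} applies. \checkmark

\medskip
\noindent\emph{Claim 2:} The number of distinct cuts $\Lambda_i$ is bounded in terms of $\varphi$.

\smallskip
\noindent\emph{Proof of Claim 2:} Let $D$ be given by $(\dagger)$ for the families of disjoint intervals
\[
\mathcal G(d,r',J)=\{G_{r,d}:r\in R_d,\ h(G_{r,d})\cap J=h(G_{r',d})\cap J\},
\]
where $J$ is an interval. Suppose, after renumbering, that $\Lambda_1\subsetneq\dots\subsetneq\Lambda_t$ with $t=N_0D$. Choose $d\in Z$ such that $\rho(b_i,d)\notin\Lambda_{i-1}$ for $1<i\leq t$. Then the points $r_i=\max(R_d\cap\Lambda_i)$ are distinct.

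The interval $G_{r_i,d}$ contains a final segment of $\Lambda_i$, hence infinitely many points $\rho(b_i,d')$ with $d'\in Z$. The function $h$ maps these points into $Z$ with finite fibres, so $h(G_{r_i,d})\cap Z$ is infinite. By the bound for the third family in \eqref{three}, there are $D$ indices $i$ for which the sets $h(G_{r_i,d})$ have the same germ at $c^+$. Take an interval $J\subseteq Z$ on which these sets agree and have at least $D$ points, and let $r'$ be one of the corresponding $r_i$. Then $\mathcal G(d,r',J)$ has at least $D$ members, and each member has at least $D$ elements because its image under $h$ does. This contradicts $(\dagger)$. \checkmark

\medskip
Hence $m\leq N_0+N_0^2D$.
\end{proof}

\begin{theorem}\label{germs}
For every formula $\varphi(x,\ov y,\ov z)$ there are $N$ and $K$ such that, for each $\ov e$:
\begin{enumerate}
\item The sets $X_{\ov b}=\varphi(M,\ov b,\ov e)$ have at most $N$ germs at each cut.
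\item No $N+1$ of these sets are separated by each of $K$ pairwise disjoint intervals.
\end{enumerate}
\end{theorem}

\begin{proof}
Note first that (1) implies (2) for some $K$. Otherwise saturation gives $\ov e$, $N+1$ sets $X_{\ov b}$ and an infinite increasing sequence of disjoint intervals that separate them, so that these sets have distinct germs at a cut.

We prove (1) by induction on $|\ov y|$, starting from Lemma \ref{oneparam}. Write $\ov y=(\ov y',y)$ with $|y|=1$. Let $N_1$ and $K_1$ satisfy (2) when only $y$ varies, that is, with $\ov y'$ counted as part of $\ov z$. Suppose that the sets $X_{\ov a_i,b_i}$, for $1\leq i\leq m$, have distinct germs at a cut. By saturation, there is a sequence of disjoint intervals that separate them, of order type $\omega\cdot K_1$. Hence there are disjoint intervals $J_1,\dots,J_{K_1}$ and cuts $\Lambda_1,\dots,\Lambda_{K_1}$ such that $J_s$ contains a non-empty final segment of $\Lambda_s$, and the $m$ sets have distinct germs at each $\Lambda_s$.

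Define $g_1(\ov a),\dots,g_{N_1}(\ov a)$ recursively. Let $g_j(\ov a)$ be the least $b$ such that $X_{\ov a,b}$ differs from $X_{\ov a,g_{j'}(\ov a)}$ on $J_s$ for all $j'<j$ and all $s$. If there is no such $b$, let $g_j(\ov a)=\min M$. These functions are uniformly definable from $\ov e$ and the end points of the $J_s$. By the choice of $N_1$ and $K_1$, for all $\ov a,b$ there are $j$ and $s$ such that $X_{\ov a,b}$ agrees with $X_{\ov a,g_j(\ov a)}$ on $J_s$.

One pair $(j,s)$ therefore works for at least $m/(N_1K_1)$ of the tuples $(\ov a_i,b_i)$. So the sets $X_{\ov a,g_j(\ov a)}$, as $\ov a$ varies, have at least that many germs at $\Lambda_s$. By induction they have at most $N'$ germs, where $N'$ depends only on $\varphi$. Thus $m\leq N_1K_1N'$.
\end{proof}

\subsection{Dp-minimality}

By Lemma \ref{basic}(1), the next result contains Theorem \ref{thmA}.

\begin{theorem}\label{dpmin}
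Every infinite ultraproduct of members of a crowded class is dp-minimal and distal.
\end{theorem}

\begin{proof}
Suppose that $\varphi,\psi,\ov a_i,\ov b_j,c_{ij}$ are as in Definition \ref{def-dp}, in an $\aleph_1$-saturated model. We say that $c_{ij}$ lies in row $i$ and column $j$. An interval with points from $N$ rows separates the $N$ corresponding instances of $\varphi$, and likewise for columns and $\psi$. By Theorem \ref{germs} there are $N$ and $K$ such that no $N$ rows, and no $N$ columns, all meet each of $K$ disjoint intervals.

Consider the points $c_{ij}$ with $i<NK$ and $j<n$. Group them from left to right into disjoint intervals, closing an interval as soon as it contains points from $N$ rows. There are at most $t=K\binom{NK}{N}+1$ intervals, whatever $n$ is. Each column $j$ determines the function that sends $i$ to the interval containing $c_{ij}$. For $n=Nt^{NK}$, some $N$ columns determine the same function. It takes at least $K$ values, since each interval meets at most $N$ rows. So these $N$ columns all meet each of $K$ disjoint intervals, a contradiction. Distality follows from Fact \ref{fact-dp}.
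\end{proof}

\begin{remark}
A class with few gaps is clearly crowded. So by Lemma \ref{basic}(3) and Section \ref{sub-thorn}, if the infinite ultraproducts of any class of finite ordered structures have $\uth$-rank $1$, then they are dp-minimal. In particular, the first half of Fact \ref{garcia} implies the second.
\end{remark}

\subsection{Definable sets in o-asymptotic classes}

Under the stronger hypothesis, the definable sets in one variable can be described explicitly.

\begin{prop}\label{sheets}
Let $\C$ be o-asymptotic. For each $\varphi(x,\ov y)$ there is $N$ such that every $M\in\C$ has subsets $P_1,\dots,P_N$ with the following property. For every $\ov b$, the structure $M$ is a union of at most $N$ intervals, on each of which $\varphi(M,\ov b)$ agrees with some $P_j$.
\end{prop}

\begin{proof}
Let $D$ witness few gaps for the sets $\varphi(M,\ov b)\triangle\varphi(M,\ov b')$. We may ignore the last $D-1$ points of $M$, by including $\emptyset$ and $M$ among the $P_j$. For any other $x$, let $\sigma_{\ov b}(x)\in\{0,1\}^D$ record the trace of $\varphi(M,\ov b)$ on $[x,x+D-1]$. The set on which two functions $\sigma_{\ov b}$ agree is a union of at most $D$ intervals.

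A \emph{segment} is the restriction of some $\sigma_{\ov b}$ to an interval. Given a set $\mathcal S$ of segments, define a function $\pi$ on the union of their domains as follows. Take the least point $x$ of this union that is not yet covered, choose a segment defined at $x$ that extends furthest to the right, and copy it from $x$ onwards. Repeat. The domain of a segment in $\mathcal S$ meets at most two of the copied stretches, so the segment agrees with $\pi$ on a union of at most $2D$ intervals. Deleting these intervals leaves at most $2D+1$ segments.

Start with the set of all $\sigma_{\ov b}$ and iterate on the segments that are left, obtaining $\pi_1,\pi_2,\dots$. At each point, every round removes one of the values still taken by a segment. So nothing is left after $2^D$ rounds, and each $\sigma_{\ov b}$ has been cut into at most $(2D+1)^{2^D}$ parts, each agreeing with some $\pi_j$. Let $P_j$ be the set on which the first coordinate of $\pi_j$ is $1$.
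\end{proof}

Recall from \cite{BPW} that a theory is \emph{quasi-o-minimal} if every definable set in one variable, in every model, is a Boolean combination of intervals and $\emptyset$-definable sets. Proposition \ref{sheets} cannot be strengthened to quasi-o-minimality.

\begin{example}
Let $M_n=([0,n^2],<,R)$, where $R(x,y)$ says that $x-y$ is even and $|x-y|\leq2n$. By quantifier elimination for Presburger arithmetic, for each formula the structure $M_n$ splits into boundedly many intervals on which a given instance is periodic, with a fixed period. So the class is o-asymptotic by Lemma \ref{automatic}. In an infinite ultraproduct, consider the points whose distance from both ends exceeds every finite multiple of the nonstandard integer $n$. Moving these points to their successors, and fixing the rest, is an automorphism. If $a$ is such a point, every $\emptyset$-definable set therefore contains or misses $a+\N$, whereas $R(x,a)$ alternates on $a+\N$.
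\end{example}

\section{Weak o-asymptotic classes of rank one}\label{sec-rank}

In Theorem \ref{thmB}, the implication (1)$\Rightarrow$(2) is Fact \ref{garcia}, and (2)$\Rightarrow$(3) was noted in Section \ref{sub-thorn}. To prove (3)$\Rightarrow$(1), we assume throughout this section that $\dcl$ has the exchange property in all models of $\Th(\C)$. By Lemma \ref{basic}(3), $\C$ has few gaps.

We shall estimate $|X\cap[u,v]|$ using a decomposition of $X\cap[u,v]$. Its intervals may have different proportions and may extend beyond $[u,v]$, so we first need to control their end points as functions of $u$ and $v$.

\subsection{Definable functions}

Let $M$ be a sufficiently saturated model of $\Th(\C)$, and let $A\subseteq M$ be small. A \emph{component} over $A$ is a maximal convex subset of $M$ disjoint from $\dcl(A)$. It is a union of \emph{chains} $a+\Z$. It is also the intersection of the $A$-definable intervals that contain it.

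\begin{lemma}\label{syndetic}
If an $A$-definable set $U$ meets a component $Q$ over $A$, then $U$ meets every interval of $Q$ with $D$ elements, where $D$ depends only on the formula defining $U$.
\end{lemma}

\begin{proof}
Let $D$ witness few gaps. The gaps of $U$ with at least $D$ elements are finite in number, so their end points lie in $\dcl(A)$. Such a gap contains $Q$ as soon as it meets $Q$.
\end{proof}

\begin{lemma}\label{lipschitz}
For every $\emptyset$-definable partial function $f(x,\ov z)$ there is $D$ with the following property. If $f(a,\ov e)$ is defined and $a\notin\dcl(\ov e)$, then $|f(a+j,\ov e)-f(a,\ov e)|\leq D$ for some $j$ with $1\leq j\leq D$.
\end{lemma}

\begin{proof}
The hypothesis on $(a,\ov e)$ is type-definable. By saturation it suffices to find, for each such pair, some $j\geq1$ such that $f(a+j,\ov e)$ is at finite distance from $b=f(a,\ov e)$. Suppose there is none. By saturation we can choose $t\leq b\leq t'$ so that $[t,t']$ contains no $f(a+j,\ov e)$ with $j\geq1$, where $t=\min M$ or $t\notin\dcl(\ov e a)$, and $t'=\max M$ or $t'\notin\dcl(\ov e at)$. By exchange, $a\notin\dcl(\ov e tt')$. But the set $\{x:f(x,\ov e)\in[t,t']\}$ contains $a$ and no $a+j$ with $j\geq 1$, contradicting Lemma \ref{syndetic}.
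\end{proof}

\begin{lemma}\label{displacement}
Let $g$ be an $A$-definable function and $Z$ a chain disjoint from $\dcl(A)$. Then the displacement $|g(u)-u|$ is bounded on $Y=\{u\in Z:g(u)\in Z\}$.
\end{lemma}

\begin{proof}
Take $D$ from Lemma \ref{lipschitz}, and call an interval of $Z$ with $D$ elements a \emph{window}. Choose a window containing the largest possible number $r$ of points of $Y$, and let $s\in\N$ bound their displacements. By Lemma \ref{syndetic} there is $\ell$ such that every interval of $Z$ with $\ell$ elements contains a window with $r$ points of displacement at most $s$. By the maximality of $r$, these are the only points of $Y$ in that window.

Let $u\in Y$. Lemma \ref{lipschitz} gives $u=u_0<u_1<\cdots$ in $Y$, with steps of size at most $D$, along which the displacement changes by at most $2D$ per step. Every window in $[u,u+\ell-1]$ contains some $u_i$ with $i<\ell$. Hence $|g(u)-u|\leq s+2D\ell$.
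\end{proof}

\begin{lemma}\label{trivial}
Let $Q$ be a component over $A$, and suppose that some $w\in Q$ lies in $\dcl(Auv)$ but not in $\dcl(Au)\cup\dcl(Av)$. Then every $A$-definable set $X\subseteq M$ is periodic on $Q$: there is an integer $p\neq0$ such that $x\in X\Leftrightarrow x+p\in X$ for all $x\in Q$.
\end{lemma}

\begin{proof}
We have $u\notin\dcl(Av)$ and $v\notin\dcl(Au)$. By exchange, $(u,v,w)$ belongs to an $A$-definable relation $\Gamma$ in which each coordinate is determined by the other two. Applying Lemma \ref{lipschitz} repeatedly with $v$ fixed, we obtain $(u_i,v,w_i)\in\Gamma$ for $i<\omega$, with distinct $u_i\in u+\N$ and with $w_i\in w+\Z$. The $w_i$ are then distinct too. Let $f_i$ be the injective partial function with graph $\Gamma(u_i,\cdot,\cdot)$. It is definable over $Au$, and $f_i(v)=w_i$. Take one constant $D$ from Lemma \ref{lipschitz} for all the $f_i$.

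Let $\chi_i(y)$ record whether $f_i(y)$ is defined and, if so, which of the statements
\[
f_i(y+s)=f_i(y)+t,\qquad f_i(y)+t\in X\qquad(1\leq s\leq D,\ |t|\leq D)
\]
are true. The sets $\{y:\chi_i(y)\neq\chi_j(y)\}$ are defined by instances of a single formula, with parameters in $\dcl(Au)$. Let $D'$ be its constant from Lemma \ref{syndetic}. By the pigeonhole principle, there are $i\neq j$ such that $\chi_i=\chi_j$ on $[v,v+D']$. Then $\chi_i=\chi_j$ on all of $v+\Z$.

By Lemma \ref{lipschitz} there are $v=v_0<v_1<\cdots$ with $|v_{n+1}-v_n|\leq D$ and $|f_i(v_{n+1})-f_i(v_n)|\leq D$. Write $w_j=w_i+p$. Since $\chi_i=\chi_j$, induction gives $f_j(v_n)=f_i(v_n)+p$ for all $n$, and then $x\in X\Leftrightarrow x+p\in X$ for every $x$ within distance $D$ of some $f_i(v_n)$. The points $f_i(v_n)$ are distinct, so these $x$ fill arbitrarily long intervals of $Q$. By Lemma \ref{syndetic}, the equivalence holds throughout $Q$.
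\end{proof}

\subsection{Uniform proportions}

\begin{proof}[Proof of Theorem \ref{thmB}, (3)$\Rightarrow$(1)]
Fix $\varphi(x,\ov y)$. Apply Definition \ref{def-main} to the two formulas
\[\varphi(x,\ov y)\wedge u\leq x\leq v\qquad\text{and}\qquad\neg\varphi(x,\ov y)\wedge u\leq x\leq v.\]
Let $C$ be a constant for both, and $E_0$ the finite set of all proportions that occur. Enumerate $E_0\cup(\Q\cap[0,1])$ as $\nu_1,\nu_2,\dots$.

By Lemma \ref{automatic}, it suffices to prove condition (1) for $\varphi$ with uniform proportions. If this fails, then for each $n$ there is a set $X_n=\varphi(M_n,\ov b_n)$, with $M_n\in\C$, that has no decomposition into $n$ intervals with constant $n$ and uniform proportions among $\nu_1,\dots,\nu_n$. Add to $(M_n,\ov b_n)$ a sort for the ordered field of reals, and the functions $|[u,v]|$ and $|X_n\cap[u,v]|$. Let $(M,\ov b)$ be a sufficiently saturated elementary extension of a non-principal ultraproduct of these structures. Sizes now take values in a nonstandard real field. Definability and $\dcl$ still refer to $L$.

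Put $X=\varphi(M,\ov b)$ and $A=\dcl(\ov b)$. Call an interval \emph{good} if $X$ has some uniform proportion $\nu_i$ on it, with a standard constant. Finite intervals and subintervals of good intervals are good. So, by the choice of the $X_n$, the structure $M$ is not a finite union of good intervals. By saturation, some point lies in no $A$-definable good interval. It is not in $A$, so it belongs to a component $Q$ over $A$, and
\begin{equation}\label{notgood}
\text{no $A$-definable interval containing $Q$ is good.}
\end{equation}

If $X$ were periodic on $Q$, it would be periodic on an $A$-definable interval containing $Q$, which would be good with a rational proportion. So $X$ is not periodic on $Q$. In particular both $X$ and its complement meet $Q$, and Lemma \ref{syndetic} applies to them.

For each interval $J=[u,v]$, choose decompositions of $X\cap J$ and of $J\setminus X$ whose points are $A$-definable functions of $(u,v)$. This is possible by Definition \ref{def-main}(2), taking lexicographically least tuples. A \emph{piece} of $J$ is an interval of one of these two decompositions that meets $J$ and has positive proportion. Pieces have the following properties.
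\begin{itemize}
\item[(a)] There is a standard $K$ such that $|P|\leq K|J|$ for every piece $P$ of $J$. Indeed, if $P$ has proportion $\mu'>0$, then $\mu'|P|\leq|J|+C|P|^{1/2}$.
\item[(b)] If $J\subseteq Q$, the pieces from either decomposition cover all of $J$ except a bounded standard number of points. This follows from Lemma \ref{syndetic}.
\item[(c)] There are $A$-definable functions $g_1,\dots,g_r$ such that every end point of a piece of $[u,v]$ that lies in $Q$ is of the form $g_j(u)$ or $g_j(v)$. Such a point is in $\dcl(Au)\cup\dcl(Av)$ by Lemma \ref{trivial}. Finitely many functions suffice by saturation, as $Q$ is type-definable.
\end{itemize}

\medskip
\noindent\emph{Claim 1:} There is a positive $\mu\in E_0$ such that $|X\cap J|/|J|$ is infinitesimally close to $\mu$ for every infinite interval $J\subseteq Q$.

\smallskip
\noindent\emph{Proof of Claim 1:} Fix a chain $Z\subseteq Q$ and let $J=[u,v]\subseteq Z$. By (a), the pieces of $J$ lie in $Z$. By (c) and Lemma \ref{displacement}, each of their end points is within distance $s$ of $u$ or of $v$, where $s\in\N$ does not depend on $J$. If $J$ is long enough, then by (b) some piece from the decomposition of $X\cap J$ starts within $s$ of $u$ and ends within $s$ of $v$. Hence
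\begin{equation}\label{local}
\bigl||X\cap J|-\mu_J|J|\bigr|\leq C'|J|^{1/2}
\end{equation}
for some positive $\mu_J\in E_0$, with a standard $C'$ independent of $J$.

As $E_0$ is finite, for long $J$ the value $\mu_J$ is determined by \eqref{local}, and does not change when a point is added to $J$. Any two intervals of $Z$ lie in a third, so $\mu_J$ has the same value $\mu$ for all long $J\subseteq Z$. For each large $n\in\N$, the set of $x$ such that $[x,x+n-1]$ violates \eqref{local} with this $\mu$ is $A$-definable and misses $Z$. By Lemma \ref{syndetic} it misses $Q$. Cutting an interval $J\subseteq Q$ into blocks of length $n$ gives $\bigl||X\cap J|-\mu|J|\bigr|\leq C'n^{-1/2}|J|+n$, and the claim follows. \checkmark

\medskip
Put $\Delta(J)=|X\cap J|-\mu|J|$. By \eqref{notgood} and saturation, there is an interval $I\subseteq Q$ for which $|\Delta(I)|/|I|^{1/2}$ is infinite. Replace $I$ by a subinterval that maximizes this ratio; one exists by transfer from the finite structures. Then
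\begin{equation}\label{maximal}
|\Delta(J)|\leq|\Delta(I)|\,(|J|/|I|)^{1/2}\qquad\text{for all intervals }J\subseteq I.
\end{equation}
Below, $o(\alpha)$ stands for an infinitesimal multiple of $\alpha$. For each real $s\in[0,1]$ choose $u_s\in I$ at distance $s|I|+o(|I|)$ from $\min I$, with $u_0=\min I$ and $u_1=\max I$. Define
\[G(s)=\st\bigl(\Delta([u_0,u_s])/\Delta(I)\bigr),\]
where $\st$ is the standard part. By \eqref{maximal}, $G$ is continuous, with $G(0)=0$ and $G(1)=1$. For $0<s<1$, choose a real $\delta(s)>0$ smaller than $s$, than $1-s$, and than each of the numbers $|g_j(u_s)-u_s|/|I|$ that is not infinitesimal.

\medskip
\noindent\emph{Claim 2:} If $0<s<t<1$ and $(K+2)(t-s)<\min\{\delta(s),\delta(t)\}$, then $G(s)=G(t)$.

\smallskip
\noindent\emph{Proof of Claim 2:} Let $J=[u_s,u_t]$. By (a), every end point of a piece of $J$ is within $(K+1)|J|$ of both $u_s$ and $u_t$, so it lies in $I$. By (c) and the choice of $\delta$, it is at distance $o(|I|)$ from $u_s$ or from $u_t$. By (b), some piece $P$ from the decomposition of $X\cap J$ starts within $o(|I|)$ of $u_s$ and ends within $o(|I|)$ of $u_t$. Its proportion must be $\mu$, by Claim 1. Although $P$ may extend beyond $J$, we still get a lower bound:
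\[
|X\cap J\cap P|\geq\mu|P|-C|P|^{1/2}\geq\mu|J\cap P|-C|I|^{1/2}.
\]
Now $|I|^{1/2}=o(\Delta(I))$. Also, $J\setminus P$ consists of at most two intervals of size $o(|I|)$, on which $\Delta$ is $o(\Delta(I))$ by \eqref{maximal}. Hence $\st(\Delta(J)/|\Delta(I)|)\geq0$. The same argument for $J\setminus X$, with $1-\mu$ in place of $\mu$, gives the opposite inequality. \checkmark

\medskip
By Claim 2, $G$ takes finitely many values on each set $\{s:\delta(s)>1/n\}$. So $G$ takes countably many values. This is impossible for a continuous function with $G(0)=0$ and $G(1)=1$.
\end{proof}

\section{Weak o-asymptotic classes that are not o-asymptotic}\label{sec-ex}

The examples have long gaps, each followed by a run of short ones that restores the average exactly. To control all formulas, we repeat this compensation at every scale by iterating a substitution.

\subsection{Regular sequences of words}

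Let $\D=\{1,2,4,8,\dots\}$.

\begin{definition}
A sequence $U=(U(n))_{n\in\D}$ of non-empty words in a fixed finite language is \emph{regular} if:
\begin{itemize}
\item[(R1)] The truth value of each sentence in $U(n)$ is constant for large $n$.
\item[(R2)] For each formula $\psi(x)$ without parameters, $|\psi(U(n))|$ is an affine function of $n$ for large $n$.
\item[(R3)] The class $\{U(n):n\in\D\}$ is weak o-asymptotic with error term $C$ in place of $C|I|^{1/2}$.
\end{itemize}
\end{definition}

Constant sequences are regular, and if $U$ is regular then so is $(U(4n))_{n\in\D}$.

\begin{lemma}\label{closure}\leavevmode
\begin{enumerate}
\item If $u$ is a non-empty word and $a(n)$ is a non-constant affine function with positive integer values on $\D$, then $(u^{a(n)})_{n\in\D}$ is regular.
\item Let $U(n)=U_1(n)+\dots+U_s(n)$, where each $U_i$ is regular and each summand is defined in $U(n)$ by a formula independent of $n$. Then $U$ is regular.
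\end{enumerate}
\end{lemma}

\begin{proof}
In both cases (R1) follows from Fact \ref{EF}. Let $\varphi(x,\ov y)$ have quantifier rank $q$.

(1) Cut the word at the parameters $\ov b$. By Fact \ref{EF}, within each resulting interval $\varphi(x,\ov b)$ has the same trace on all full copies of $u$, except the first and last $2^q$. If there are no parameters, this trace and the traces on the outer copies are independent of $n$ for large $n$. This gives (R2). For (R3), give the short intervals proportion $0$. On a long interval, read the proportion off $|u|$ consecutive points at distance $(2^q+1)|u|$ from the left end. These are first-order conditions.

(2) By Fact \ref{EF}, the trace of $\varphi(x,\ov b)$ on $U_i(n)$ is defined inside $U_i(n)$, from the parameters that lie there, by one of finitely many formulas. Which formula it is depends only on the distribution of the parameters among the summands, and on the $\equiv_q$-classes of the other summands with their parameters. If there are no parameters, it is eventually independent of $n$, which gives (R2). In general it is determined by first-order conditions on $\ov b$. So (R3) follows by joining the decompositions of the summands and relativizing the formulas that define them.
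\end{proof}

\subsection{The substitution}

For $n\in\D$, let
\[\tau(n)=(1,\,4n,\,\underbrace{1,\dots,1}_{4n-3},\,2).\]
This sequence has length $4n$ and sum $8n$. Extend $\tau$ to finite sequences by concatenation, so that it can be iterated.

Let $V$ be a regular sequence with $|V(n)|=n$. Let $W_0(n)$ be the expansion of $V(n)$ by a new predicate $P$ that holds only at the first point. Let $W_j(n)$ be the sum of the words $W_0(m)$, as $m$ runs through $\tau^j(n)$. We call $W_j(n)$ the \emph{$j$-block of weight $n$}. It has $8^jn$ elements, and
\[
W_{j+1}(n)=W_j(1)+W_j(4n)+W_j(1)^{4n-3}+W_j(2).
\]
For each $j$, one formula defines the first points of the summands in every sum of $j$-blocks. For $j=0$ it is $P(x)$, and a $(j+1)$-block ends exactly where a $j$-block with $2\cdot8^j$ elements ends. So every $W_j$ is regular, by Lemma \ref{closure} and induction on $j$.

Finally, write $n\in\D$ as $8^im$ with $m\in\{1,2,4\}$, and put $V'(n)=W_i(m)$. Then $|V'(n)|=n$.

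\begin{prop}\label{regular}
The sequence $V'$ is regular.
\end{prop}

\begin{proof}
We begin with two claims.

\medskip
\noindent\emph{Claim 1:} For every $q$ there is $j$ such that all non-empty sums of $j$-blocks are $\equiv_q$-equivalent.

\smallskip
\noindent\emph{Proof of Claim 1:} The case $q=0$ is trivial. Suppose that $j$ works for $q$. By (R1) for $W_j$, there is $n_0\in\D$ such that all $j$-blocks of weight at least $n_0$ are $\equiv_{q+1}$-equivalent. For $e\geq2$, the sequence $\tau^e(n)$ begins with $1$, ends with $2$, and has interior entries $1$ and $2$. Each of its entries $m$ gives an interior entry $4m$ of $\tau^{e+1}(n)$. So there is $d\geq 2$ such that, for all $n$, each of $1,2,4,\dots,n_0$ is an interior entry of $\tau^d(n)$.

Let $U$ and $U^*$ be non-empty sums of $(j+d)$-blocks, viewed as sums of $j$-blocks. Let $a\in U$ lie in the $j$-block $B$. There is a $j$-block $B^*\equiv_{q+1}B$ of $U^*$ that is first, last or interior according as $B$ is. Choose $a^*\in B^*$ with $(B,a)\equiv_q(B^*,a^*)$. By the choice of $j$ and Fact \ref{EF}, $(U,a)\equiv_q(U^*,a^*)$. The situation is symmetric, so $U\equiv_{q+1}U^*$. \checkmark

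\medskip
\noindent\emph{Claim 2:} Given $j$ and $\psi(x)$, let $c_e(n)$ be the sum of $|\psi(W_j(m))|$ over the entries $m$ of $\tau^e(n)$. There is $\mu_\psi$ such that $c_e(n)=\mu_\psi|W_{j+e}(n)|$ for all large $e$ and all $n\in\D$.

\smallskip
\noindent\emph{Proof of Claim 2:} We have
\[c_{e+1}(n)=c_e(4n)+(4n-2)c_e(1)+c_e(2).\]
By (R2) for $W_j$, the function $c_0$ is affine for large $n$. If $c_e$ is affine for $n\geq n_0$, then $c_{e+1}$ is affine for $n\geq n_0/4$. So for some $e$ we have $c_e(n)=\alpha n+\beta$ on all of $\D$. Then $c_{e+1}(n)=(8\alpha+4\beta)n$, and each further step multiplies this by $8$. \checkmark

\medskip
Claim 1 gives (R1). Let $\varphi(x,\ov y)$ have quantifier rank $q$. Take $j$ from Claim 1. Then take $e$ large enough for Claim 2 to apply to all $\psi(x)$ of quantifier rank at most $q$, and put $\ell=j+e$. We may discard finitely many $n$, so that $V'(n)$ is a sum of at least four $\ell$-blocks.

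Given $\ov b$, call one of these $\ell$-blocks \emph{exceptional} if it is first or last, contains a parameter, or is adjacent to a block that contains a parameter. There are boundedly many exceptional blocks, and they are definable from $\ov b$. Let $R$ be a maximal run of the other blocks, and write
\[V'(n)=U_1+B_1+R+B_2+U_2,\]
where $B_1,B_2$ are the adjacent $\ell$-blocks. These contain no parameter. For each $j$-block $B$ of $R$, the parts of $B_1+R+B_2$ before and after $B$ are non-empty sums of $j$-blocks. By Claim 1 and Fact \ref{EF}, the trace of $\varphi(x,\ov b)$ on $B$ is therefore $\psi(B)$, for one formula $\psi(x)$ of quantifier rank at most $q$. This formula depends only on the $\equiv_q$-classes of $U_1$ and $U_2$ with their parameters, so it is determined by first-order conditions on $\ov b$. By Claim 2, $\varphi(x,\ov b)$ has exactly $\mu_\psi|R|$ solutions in $R$. On each exceptional block we use (R3) for $W_\ell$, as in the proof of Lemma \ref{closure}(2). This proves (R3).

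If there are no parameters, the only exceptional blocks are the first, $W_\ell(1)$, and the last, $W_\ell(2)$. By Claim 1, neither $\psi$ nor the traces of $\varphi$ on these two blocks depend on $n$. So $|\varphi(V'(n))|-\mu_\psi n$ is constant, which proves (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $V_0(n)$ be the pure linear order with $n$ elements. This sequence is regular by Lemma \ref{closure}(1). Let $V_{r+1}=V_r'$, where the new predicate is called $P_1$ and each old predicate $P_i$ is renamed $P_{i+1}$. By Proposition \ref{regular}, every $V_r$ is regular. By induction on $r$, the word $V_r(n)$ is a reduct of $V_{r+1}(n)$. Let $V_\infty(n)$ be their common expansion to the language $\{<,P_1,P_2,\dots\}$. Every formula uses finitely many predicates, so both
\[\C_1=\{V_1(n):n\in\D\}\qquad\text{and}\qquad\C_\infty=\{V_\infty(n):n\in\D\}\]
are weak o-asymptotic, with bounded error terms.

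The points of $P_r$ are the first points of a partition of $V_\infty(n)$ into intervals, which we call \emph{$r$-intervals}. For $n=8^im$, the sizes of the $1$-intervals are the entries of $\tau^i(m)$. For $d\leq i$, at least $4^{i-d}$ of these entries are at least $4^d$. So for every $t$ and all large $n$, there are at least $t$ distinct $1$-intervals with at least $t$ elements each. Hence $\C_1$ does not have few gaps, and it is not o-asymptotic by Lemma \ref{basic}(2).

Each $r$-interval, with the predicates $P_{r+1},P_{r+2},\dots$, is a copy of some $V_\infty(n')$. Let $M$ be a sufficiently saturated infinite model of $\Th(\C_\infty)$, and regard $M$ as the only $0$-interval. By the previous paragraph, for every $t$ each infinite $r$-interval contains infinitely many $(r+1)$-intervals with at least $t$ elements. By saturation we can choose infinite $r$-intervals $I_r$, with $I_1\supseteq I_2\supseteq\cdots$, whose first points satisfy $b_{r+1}\notin\dcl(b_1\dots b_r)$. Take $a\in\bigcap_rI_r$. Each $b_r$ lies in $\dcl(a)$, so by Section \ref{sub-thorn} the types $\tp(a/b_1\dots b_r)$ form an infinite chain of \th-forking extensions. Thus $\Th(M)$ is not superrosy.
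\end{proof}

\begin{remark}
We do not know whether the infinite ultraproducts of a weak o-asymptotic class must be rosy.
\end{remark}

\end{document}
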